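\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Improved semiclassical estimates: an elementary proof]{An elementary proof of improved\\ semiclassical eigenvalue estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Larson and Pfeiffer strengthened the Berezin--Li--Yau and Kr\"oger inequalities, and their versions with a constant magnetic field, on every open set $\Omega$ of finite measure. We give a short proof of their theorems that uses no inequality of Logvinenko--Sereda type. It rests on an elementary lower bound for the Fourier tail of the indicator function of $\Omega$. The proof also replaces their exponentially small gain by an explicit one of order $\Lambda^{-1/2}$, where $\Lambda$ is the spectral cut-off. For the Laplacian this order is optimal.
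\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^d$ be open and of finite measure. We consider two situations at once: either $d\geq1$, $B=0$ and $A=0$, or $d=2$, $B>0$ and $A(x)=\frac B2(x_2,-x_1)$. Put
$$
p=-i\nabla+A\,,\qquad H=p_1^2+\dots+p_d^2\quad\text{in } L^2(\R^d)\,,
$$
so that $H$ is the Laplacian or the Landau Hamiltonian. The Neumann operator $H_\Omega^{\rm N}$ is given by the form $\int_\Omega|p\psi|^2\,dx$ on $H^1_A(\Omega)=\{\psi\in L^2(\Omega):p\psi\in L^2(\Omega)\}$. The Dirichlet operator $H_\Omega^{\rm D}$ is given by the same form on the closure of $C_c^\infty(\Omega)$ in this space. With $x_\pm=\max\{\pm x,0\}$, the semiclassical Riesz mean per unit volume is
$$
G_\gamma(\Lambda)=
\begin{cases}
(2\pi)^{-d}\int_{\R^d}(|\xi|^2-\Lambda)_-^\gamma\,d\xi=L^{\rm sc}_{\gamma,d}\,\Lambda^{\gamma+d/2} & \text{if } B=0\,,\\[4pt]
\frac{B}{2\pi}\sum_{k\geq1}(B(2k-1)-\Lambda)_-^\gamma & \text{if } B>0\,.
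\end{cases}
$$
For $\gamma\geq1$ and $\Lambda>0$ one has
\begin{equation}\label{eq:classical}
\Tr(H_\Omega^{\rm D}-\Lambda)_-^\gamma\leq|\Omega|\,G_\gamma(\Lambda)\leq\Tr(H_\Omega^{\rm N}-\Lambda)_-^\gamma\,.
\end{equation}
For $B=0$ these are the inequalities of Berezin \cite{Be}, Li and Yau \cite{LY} and Kr\"oger \cite{Kr}; see also \cite{La}. For $B>0$ they are due to Erd\H{o}s, Loss and Vougalter \cite{ELV} and to Frank \cite{Fr}.

Building on \cite{FL1}, Frank, Larson and Pfeiffer \cite{FLP} improved \eqref{eq:classical} with no further assumption on $\Omega$. Their result involves the regularized inradius
$$
\rho_\theta(\Omega)=\inf\bigl\{\rho>0:\ |\Omega\cap B_\rho(x)|\leq\theta|B_\rho(x)|\ \text{for all } x\in\R^d\bigr\}\,,\qquad 0<\theta<1\,,
$$
a quantity that goes back to Lieb \cite{Li}. They show that $|\Omega|G_\gamma(\Lambda)$ may be multiplied by
\begin{equation}\label{eq:flp}
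1\mp c\,e^{-c'(\rho_\theta(\Omega)\sqrt\Lambda+\rho_\theta(\Omega)^2B)}\,,
\end{equation}
with the upper sign in the Dirichlet bound, the lower sign in the Neumann bound, and $c,c'>0$ depending only on $d$ and $\theta$. Their proof depends on the Logvinenko--Sereda theorem \cite{LS} and on its magnetic counterpart by Pfeiffer and T\"aufer \cite{PT}. We shall dispense with both, and obtain the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be open and of finite measure, and let $0<\theta<1$, $\Lambda>0$ and $\gamma\geq1$. Then, both for $B=0$ and for $B>0$,
$$
\Tr(H_\Omega^{\rm D}-\Lambda)_-^\gamma\leq|\Omega|\,G_\gamma(\Lambda)\biggl(1-\frac{1-\theta}{384\,(1+12\rho_\theta(\Omega)\sqrt\Lambda)}\biggr)
$$
and
$$
\Tr(H_\Omega^{\rm N}-\Lambda)_-^\gamma\geq|\Omega|\,G_\gamma(\Lambda)\biggl(1+\frac{1-\theta}{384\,(1+12\rho_\theta(\Omega)\sqrt\Lambda)}\biggr).
$$
\end{theorem}

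Since $(1+t)^{-1}\geq e^{-t}$, this gives \eqref{eq:flp} with $c=(1-\theta)/384$ and $c'=12$, even without the term $\rho_\theta(\Omega)^2B$. Thus it contains \cite[Theorems 4 and 5]{FLP}. Taking $\theta=1/2$ and using the evident bound $\rho_\theta(\Omega)^d\leq|\Omega|/(\theta|B_1(0)|)$, we also recover \cite[Theorems 1 and 2]{FLP}, where $|\Omega|^{1/d}$ takes the place of $\rho_\theta(\Omega)$. For $B=0$ the order $\Lambda^{-1/2}$ of the relative gain cannot be improved, by the two-term asymptotics on Lipschitz domains \cite{FL2}.

Power-like gains were known under additional hypotheses. For Dirichlet conditions and $B=0$, Melas \cite{Me} obtained a gain corresponding to the order $\Lambda^{-1}$ in terms of the moment of inertia, and the order $\Lambda^{-1/2}$ was reached for $\gamma\geq3/2$ in \cite{We,GLW}. Gan, Jiang and Lin \cite{GJL} use the moment of inertia for both boundary conditions on bounded sets. Recently Wang and Xie \cite{WX} obtained a Dirichlet gain of Melas' order that depends only on the volume, for bounded sets and $B=0$. We know of no earlier power-like gain in the generality of \cite{FLP}.

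Theorem \ref{thm:main} will be derived from a bound in terms of the Fourier tail
$$
\sigma_\Omega(K)=\int_{|\zeta|>K}|\widehat{\1_\Omega}(\zeta)|^2\,d\zeta\,,
\qquad\text{where}\quad
\widehat f(\zeta)=(2\pi)^{-d/2}\int_{\R^d}e^{-i\zeta\cdot x}f(x)\,dx\,.
$$

\begin{theorem}\label{thm:tail}
For $\Omega$, $\Lambda$ and $\gamma$ as in Theorem \ref{thm:main},
\begin{align*}
\Tr(H_\Omega^{\rm D}-\Lambda)_-^\gamma&\leq G_\gamma(\Lambda)\Bigl(|\Omega|-\tfrac14\,\sigma_\Omega(12\sqrt\Lambda)\Bigr)\,,\\
\Tr(H_\Omega^{\rm N}-\Lambda)_-^\gamma&\geq G_\gamma(\Lambda)\Bigl(|\Omega|+\tfrac1{64}\,\sigma_\Omega(12\sqrt\Lambda)\Bigr)\,.
\end{align*}
\end{theorem}

Here is the idea, in the Dirichlet case with $B=0$. Suppose that \eqref{eq:classical} is almost an equality. Then, on $\Omega$, plane waves of low frequency almost lie in the span of the low eigenfunctions, and plane waves of high frequency are almost orthogonal to this span. So the two families are almost orthogonal to each other in $L^2(\Omega)$. But their inner products are values of $\widehat{\1_\Omega}$, and an indicator function cannot have a small Fourier tail.

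More precisely, the deficit in \eqref{eq:classical} for $\gamma=1$ is a sum of two squares. This is implicit in the classical proofs and explicit in \cite[Lemma 11]{FLP}, and we rederive it in a few lines. In \cite{FLP} one square is discarded and an uncertainty principle is applied to each eigenfunction. We keep both squares, and then the triangle inequality eliminates the eigenfunctions. Hilbert--Schmidt norms of kernels built from $\widehat{\1_\Omega}$ also appear in \cite{WX}, in combination with the Ky Fan and bathtub principles. Ji \cite{Ji} uses the mixed terms of the Neumann form between plane waves to bound the counting function, and the same mixed terms enter our Neumann argument.

Section \ref{sec:up} contains three short lemmas. We prove Theorem \ref{thm:tail} for $\gamma=1$ in Section \ref{sec:one} and complete the proofs of both theorems in Section \ref{sec:higher}. The only facts about our operators that we take for granted are the explicit diagonalization of $H$ and the discreteness of the spectrum of $H^{\rm D}_\Omega$.

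\section{An uncertainty principle for indicator functions}\label{sec:up}

\subsection{The tail bound}
The next lemma is all that we need to know about the geometry of $\Omega$. Its ingredients are familiar: see \cite{Ga} for the subadditivity used in the proof, and \cite{Gi,BT} for comparisons of Fourier decay with first and second differences.

\begin{lemma}\label{lem:tail}
For all $K>0$ and $0<\theta<1$,
$$
\sigma_\Omega(K)\geq\frac{(1-\theta)\,|\Omega|}{6\,(1+K\rho_\theta(\Omega))}\,.
$$
\end{lemma}

\begin{proof}
For $h\in\R^d$ let $\delta(h)=|\{x\in\Omega:x+h\notin\Omega\}|$. Distinguishing whether or not $x+h\in\Omega$, we see that $\delta(h+h')\leq\delta(h)+\delta(h')$. By Plancherel's theorem,
$$
\delta(h)=\int_{\R^d}(1-\cos(h\cdot\zeta))\,|\widehat{\1_\Omega}(\zeta)|^2\,d\zeta\,.
$$
Since $\delta(2h)\leq2\delta(h)$, it follows that
$$
\delta(h)\leq3\delta(h)-\delta(2h)=\int_{\R^d}(1-\cos(h\cdot\zeta))(1-2\cos(h\cdot\zeta))\,|\widehat{\1_\Omega}(\zeta)|^2\,d\zeta\,.
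$$
The trigonometric factor is at most $6$, and it is nonpositive when $|h\cdot\zeta|\leq1$. Hence $\delta(h)\leq6\sigma_\Omega(K)$ for $|h|\leq1/K$. By subadditivity, $\delta(h)\leq6(1+K|h|)\sigma_\Omega(K)$ for all $h$. If $\rho$ is admissible in the definition of $\rho_\theta(\Omega)$, averaging over $|h|<\rho$ gives
$$
6(1+K\rho)\,\sigma_\Omega(K)\geq\int_\Omega\frac{|B_\rho(x)\setminus\Omega|}{|B_\rho(x)|}\,dx\geq(1-\theta)|\Omega|\,.
$$
It remains to take the infimum over $\rho$.
\end{proof}

\subsection{Known facts about the operator on the whole space}\label{sec:facts}
The magnetic translations $(U_y\phi)(x)=e^{-iA(y)\cdot x}\phi(x-y)$ are unitary and commute with $p$, hence with $H$. If $g$ is a bounded real Borel function of bounded support, then $g(H)$ has the integral kernel $(U_yu_g)(x)$, where
$$
u_g(x)=
\begin{cases}
(2\pi)^{-d}\int_{\R^d}g(|\xi|^2)\,e^{i\xi\cdot x}\,d\xi&\text{if } B=0\,,\\[4pt]
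\frac B{2\pi}\sum_{k\geq1}g(B(2k-1))\,L_{k-1}(B|x|^2/2)\,e^{-B|x|^2/4}&\text{if } B>0\,,
\end{cases}
$$
and $L_k$ are the Laguerre polynomials. The function $u_g$ is radial and satisfies $f(H)u_g=u_{fg}$. Its squared norm is $(2\pi)^{-d}\int g(|\xi|^2)^2\,d\xi$ for $B=0$ and $\frac B{2\pi}\sum_kg(B(2k-1))^2$ for $B>0$.

Each $p_j$ maps $\ran\1(H\leq\Lambda)$ into $\ran\1(H\leq\Lambda+2B)$. This is clear for $B=0$, and for $B>0$ it holds because $p_1\pm ip_2$ are the ladder operators between neighboring Landau levels.

\subsection{Multiplication by plane waves}
Let $e_\zeta(x)=e^{i\zeta\cdot x}$. We identify bounded functions with multiplication operators, and our inner products are linear in the second entry. The following form of Plancherel's theorem lets us replace $\1_\Omega$ by a single plane wave.

\begin{lemma}\label{lem:plancherel}
Let $S[m]=\sum_{j}T_j\,m\,T_j'$ be a finite sum, where the bounded operators $T_j,T_j'$ commute with all $U_y$. Then, for $g$ as above,
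$$
\|S[\1_\Omega]\,g(H)\|_\HS^2=\int_{\R^d}|\widehat{\1_\Omega}(\zeta)|^2\,\|S[e_\zeta]u_g\|^2\,d\zeta\,.
$$
In particular, $\|\1_\Omega T_1'g(H)\|_\HS^2=|\Omega|\,\|T_1'u_g\|^2$.
\end{lemma}

\begin{proof}
By the formula for the kernel of $g(H)$, and since $U_y^*S[m]U_y=S[m(\cdot+y)]$, the left side equals
$$
\int_{\R^d}\|S[\1_\Omega]U_yu_g\|^2\,dy=\int_{\R^d}\|S[\1_\Omega(\cdot+y)]u_g\|^2\,dy\,.
$$
For $\phi\in L^2(\R^d)$ we have $\langle\phi,S[m]u_g\rangle=\int mw\,dx$ with $w=\sum_j\overline{T_j^*\phi}\;T_j'u_g\in L^1(\R^d)$. So the Fourier transform of $y\mapsto\langle\phi,S[\1_\Omega(\cdot+y)]u_g\rangle$ is $\widehat{\1_\Omega}(\zeta)\langle\phi,S[e_\zeta]u_g\rangle$. Apply Plancherel's theorem and sum over $\phi$ in an orthonormal basis.
\end{proof}

Next we show that a fast plane wave raises the energy of a low-energy state to about $|\zeta|^2$. For $B=0$ this is obvious from the Fourier supports.

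\begin{lemma}\label{lem:boost}
If $v\in\ran\1(H\leq4\Lambda)$ and $|\zeta|\geq12\sqrt\Lambda$, then
$$
\|\1(4\Lambda<H\leq4|\zeta|^2)\,e_\zeta v\|^2\geq\tfrac12\|v\|^2\,.
$$
\end{lemma}

\begin{proof}
We use $pe_\zeta=e_\zeta(p+\zeta)$ and $\|pv\|\leq2\sqrt\Lambda\|v\|\leq\frac16|\zeta|\|v\|$. First,
$$
\|\1(H>4|\zeta|^2)e_\zeta v\|\leq\frac{\|pe_\zeta v\|}{2|\zeta|}\leq\frac7{12}\|v\|\,.
$$
Second, $w=\1(H\leq4\Lambda)e_\zeta v$ also satisfies $\|pw\|\leq\frac16|\zeta|\|w\|$. Therefore
$$
|\zeta|\|w\|^2=|\langle w,\zeta e_\zeta v\rangle|=|\langle pw,e_\zeta v\rangle-\langle w,e_\zeta pv\rangle|\leq\tfrac13|\zeta|\|w\|\|v\|\,,
$$
so $\|w\|\leq\frac13\|v\|$. Finally, $(\frac7{12})^2+(\frac13)^2<\frac12$.
\end{proof}

\section{Proof of the semiclassical bounds of order one}\label{sec:one}

Throughout this section we write $G=G_1(\Lambda)$ and $\sigma=\sigma_\Omega(12\sqrt\Lambda)$. For either boundary condition we write the deficit as a sum of two squares, bound it from below by an expression that involves only $H$ and $\1_\Omega$, and apply Lemmas \ref{lem:plancherel} and \ref{lem:boost}.

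\subsection{The Dirichlet case}

\begin{proof}[Proof of Theorem \ref{thm:tail} for $H_\Omega^{\rm D}$, $\gamma=1$]
\emph{Step 1.} Extend by zero the finitely many eigenfunctions of $H^{\rm D}_\Omega$ with eigenvalues below $\Lambda$, and let $E$ be the orthogonal projection in $L^2(\R^d)$ onto their span. Then $\ran E\subset H^1_A(\R^d)$, and $\1_\Omega-E$ is a projection orthogonal to $E$. Let $g(\lambda)=(\lambda-\Lambda)_-^{1/2}$ for $\lambda\geq0$, and put $F=g(H)$ and $u=u_g$, so that $\|u\|^2=G$. We have
\begin{align*}
\Tr(H^{\rm D}_\Omega-\Lambda)_-&=\|FE\|_\HS^2-\|(H-\Lambda)_+^{1/2}E\|_\HS^2\,,\\
|\Omega|G=\|\1_\Omega F\|_\HS^2&=\|EF\|_\HS^2+\|(\1_\Omega-E)F\|_\HS^2\,.
\end{align*}
Hence
$$
\mathcal D:=|\Omega|G-\Tr(H^{\rm D}_\Omega-\Lambda)_-=\|(\1_\Omega-E)F\|_\HS^2+\|(H-\Lambda)_+^{1/2}E\|_\HS^2\,.
$$

\emph{Step 2.} Let $Z=\1(H>4\Lambda)$. Since $\|F\|\leq\sqrt\Lambda$ and $\Lambda Z\leq(H-\Lambda)_+$, splitting $\1_\Omega=(\1_\Omega-E)+E$ gives
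$$
\|Z\1_\Omega F\|_\HS\leq\|(\1_\Omega-E)F\|_\HS+\sqrt\Lambda\,\|ZE\|_\HS\leq\sqrt{2\mathcal D}\,.
$$

\emph{Step 3.} By Lemmas \ref{lem:plancherel} and \ref{lem:boost},
\[
2\mathcal D\geq\int_{\R^d}|\widehat{\1_\Omega}(\zeta)|^2\,\|Ze_\zeta u\|^2\,d\zeta\geq\tfrac12\,G\sigma\,.\qedhere
\]
\end{proof}

\subsection{The Neumann case}

\begin{proof}[Proof of Theorem \ref{thm:tail} for $H_\Omega^{\rm N}$, $\gamma=1$]
We may assume that $\Tr(H_\Omega^{\rm N}-\Lambda)_-$ is finite. We may also assume that $\Lambda>B$, since otherwise $G=0$.

\emph{Step 1.} Let $R:L^2(\R^d)\to L^2(\Omega)$ be the restriction map, and set
$$
X=(H^{\rm N}_\Omega-\Lambda)_-^{1/2}R\,,\qquad Y=(H^{\rm N}_\Omega-\Lambda)_+^{1/2}R\,,
$$
where $Y$ is defined on $H^1_A(\R^d)$. Then $\|X\|\leq\sqrt\Lambda$ and $\|X\|_\HS^2=\Tr(H^{\rm N}_\Omega-\Lambda)_-$. For $\phi,\psi\in H^1_A(\R^d)$ we have $\|Y\psi\|\leq\|p\psi\|$ and
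\begin{equation}\label{eq:form}
\langle X\phi,X\psi\rangle-\langle Y\phi,Y\psi\rangle=\Lambda\langle\phi,\1_\Omega\psi\rangle-\sum_{j=1}^d\langle p_j\phi,\1_\Omega p_j\psi\rangle\,.
\end{equation}
Let $P=\1(H<\Lambda)$, $P^\perp=1-P$ and $u=u_g$ with $g=\1_{[0,\Lambda)}$. Summing \eqref{eq:form} over $\phi=\psi$ in an orthonormal basis of $\ran P$ and using the last assertion of Lemma \ref{lem:plancherel}, we find
$$
\|XP\|_\HS^2-\|YP\|_\HS^2=|\Omega|\bigl(\Lambda\|u\|^2-\|pu\|^2\bigr)=|\Omega|G\,.
$$
Hence
$$
\mathcal D:=\Tr(H^{\rm N}_\Omega-\Lambda)_--|\Omega|G=\|XP^\perp\|_\HS^2+\|YP\|_\HS^2\,.
$$

\emph{Step 2.} This time let $Z=H^{-1/2}P^\perp$. The operators $p_jZ$ and $YZ$ have norm at most one, and $\|XZ\|_\HS\leq\Lambda^{-1/2}\|XP^\perp\|_\HS$. Put
$$
S[m]=\Lambda ZmP-\sum_{j=1}^d(p_jZ)^*\,m\,p_jP\,.
$$
According to \eqref{eq:form}, $S[\1_\Omega]=(XZ)^*XP-(YZ)^*YP$. Therefore
$$
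\|S[\1_\Omega]\|_\HS\leq\|XP^\perp\|_\HS+\|YP\|_\HS\leq\sqrt{2\mathcal D}\,.
$$

\emph{Step 3.} Let $|\zeta|\geq12\sqrt\Lambda$. From $pe_\zeta=e_\zeta(p+\zeta)$ we obtain
$$
S[e_\zeta]u=Ze_\zeta v\,,\qquad\text{where}\quad v=(\Lambda-H)u-\zeta\cdot pu\,.
$$
Since $\Lambda+2B\leq4\Lambda$, Subsection \ref{sec:facts} shows that $v\in\ran\1(H\leq4\Lambda)$. The function $(\Lambda-H)u$ is even and $\zeta\cdot pu$ is odd, so they are orthogonal. As $u$ is radial, $\|\zeta\cdot pu\|$ depends only on $|\zeta|$, and thus $\|\zeta\cdot pu\|^2=|\zeta|^2\|pu\|^2/d$. Lemma~\ref{lem:boost} now gives
$$
\|Ze_\zeta v\|^2\geq\frac{\|v\|^2}{8|\zeta|^2}\geq\frac{\|pu\|^2}{8d}\geq\frac G{32}\,.
$$
To verify the last inequality, note that $\|pu\|^2=\frac d2G$ if $B=0$. If $B>0$ and exactly $n\geq1$ Landau levels lie below $\Lambda$, then $\Lambda\leq(2n+1)B$, so
$$
\|pu\|^2=\frac{B^2}{2\pi}n^2\qquad\text{and}\qquad G=\frac B{2\pi}(n\Lambda-n^2B)\leq\frac{B^2}{2\pi}(n^2+n)\leq2\|pu\|^2\,.
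$$
Since $S[\1_\Omega]=S[\1_\Omega]P$, Step 2 and Lemma \ref{lem:plancherel} yield $2\mathcal D\geq\frac1{32}G\sigma$.
\end{proof}

\section{Passage to Riesz means of higher order}\label{sec:higher}

For $\gamma>1$ we use the argument of Aizenman and Lieb \cite{AL}, as is done in \cite{FLP}. For every $\lambda\geq0$,
$$
(\lambda-\Lambda)_-^\gamma=\gamma(\gamma-1)\int_0^\Lambda(\Lambda-\mu)^{\gamma-2}(\lambda-\mu)_-\,d\mu\,.
$$
The same formula therefore expresses the two traces of order $\gamma$, and $G_\gamma$, through those of order one. We insert the bounds of Section \ref{sec:one} with cut-off $\mu$ and use that $\sigma_\Omega(12\sqrt\mu)\geq\sigma_\Omega(12\sqrt\Lambda)$ for $\mu\leq\Lambda$. This proves Theorem \ref{thm:tail} for all $\gamma\geq1$. Theorem \ref{thm:main} follows from it and from Lemma \ref{lem:tail} with $K=12\sqrt\Lambda$. \qed

\end{document}
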